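\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.75cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[The upper critical Choquard equation without blow-up analysis]{Existence for the upper critical Choquard equation in dimension three without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of J.~Gao's theorem on the upper critical Choquard equation in a bounded domain of $\R^3$: the associated infimum is attained if and only if it is below the whole-space constant, and if and only if the Robin function of $-\Delta+a$ is positive somewhere. The proof covers every Riesz exponent $\alpha\in(0,3)$, not only small ones, and every bounded $a$ for which $-\Delta+a$ is coercive. Blow-up analysis is replaced by a linear statement, obtained from the divergence theorem: if the regular part of the Green's function is nonpositive on the diagonal, then it is nonpositive everywhere. Druet's theorem on the Brezis--Nirenberg problem is not used; its two difficult implications follow from the same argument.
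\end{abstract}

\maketitle

\section{Introduction}

This paper deals with least energy solutions of the problem
\begin{equation}\label{eq-choquard}
\begin{cases}
-\Delta u+au=\displaystyle\left(\int_{\Omega}\frac{u^{6-\alpha}(y)}{|x-y|^\alpha}dy\right)u^{5-\alpha}&\mbox{in }\Omega,\\
u>0&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega$ is a bounded $C^2$ domain of $\R^3$ and $0<\alpha<3$. The potential $a$ is always \emph{admissible}, by which we mean that $a\in L^\infty(\Omega)$ and that, for some $c>0$,
\[
E_a[u]:=\int_\Omega|\nabla u|^2+au^2\,dx\geq c\int_\Omega|\nabla u|^2dx\quad\text{for all }u\in H^1_0(\Omega).
\]
The physical origins of Choquard equations are described in the survey \cite{MVS}.

Put $p:=6-\alpha$, the upper critical exponent for the Hardy--Littlewood--Sobolev (HLS) inequality, and
\[
\|u\|_{HL}:=\left(\int_{\R^3}\int_{\R^3}\frac{|u(x)|^{p}|u(y)|^{p}}{|x-y|^\alpha}dxdy\right)^{\frac1{2p}}.
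\]
The relevant minimization problems, in the whole space and in $\Omega$, are
\[
S_{HL}:=\inf_{u\in\dot H^1(\R^3),\ \|u\|_{HL}=1}\int_{\R^3}|\nabla u|^2dx,\qquad
S_{HL}(a):=\inf_{u\in H^1_0(\Omega),\ \|u\|_{HL}=1}E_a[u].
\]
If $u$ attains $S_{HL}(a)$, then a multiple of $|u|$ is a least energy solution of \eqref{eq-choquard}. One therefore wants to know for which $a$ a minimizer exists.

The model for this question is the problem of Brezis and Nirenberg \cite{BN}, in which the $L^6$ norm takes the place of $\|\cdot\|_{HL}$. Denote the corresponding infima by $S$ and $S(a)$. The inequality $S(a)<S$ produces a minimizer \cite{BN}, and it holds as soon as the Robin function of $-\Delta+a$ is positive at some point \cite{Brezis}. Brezis \cite{Brezis} conjectured the converses of both statements. Druet \cite{Druet} proved the first by a second variation argument and the second by a pointwise blow-up analysis. Esposito \cite{Esposito} then gave a simpler blow-up analysis, based on integral estimates and an expansion of the energy.

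The study of the nonlocal problem goes back to F.~Gao and Yang \cite{GY}. The analogue of Druet's theorem was obtained by J.~Gao \cite[Theorem 1.1]{Gao}, for small $\alpha$ and $a\in C(\overline\Omega)\cap C^1(\Omega)$, along the lines of Druet and Esposito. Blow-up analysis is also the method in the later work of Vaira, Wu and Yang \cite{VWY} on the fractional problem; see \cite{WY} for related asymptotics. Our aim is to prove the theorem of \cite{Gao} by a much shorter, essentially linear, argument.

Let $G_a$ be the Dirichlet Green's function of $-\Delta+a$ in $\Omega$, normalized by $(-\Delta+a)G_a(\cdot,y)=\delta_y$. Its regular part $H_a$ and the Robin function $\phi_a$ are given by
\[
\Gamma(x,y):=\frac1{4\pi|x-y|},\qquad H_a:=G_a-\Gamma,\qquad \phi_a(x):=H_a(x,x),
\]
where $H_a$ is extended to the diagonal by continuity (Lemma \ref{lem-H}). We can now state the main result.

\begin{Thm}\label{thm-main}
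For every $\alpha\in(0,3)$ and every admissible $a$, each of the three statements below implies the other two.
\begin{enumerate}[label=\upshape(\arabic*)]
\item $\phi_a$ is positive at some point of $\Omega$.
\item $S_{HL}(a)<S_{HL}$.
\item The infimum $S_{HL}(a)$ is attained.
\end{enumerate}
\end{Thm}

The difficulty is to show that (2) and (3) fail when $\phi_a\leq0$. This hypothesis only concerns $G_a$ at the diagonal, but it turns out to control $G_a$ at all pairs of points.

\begin{Thm}\label{thm-green}
Let $a$ be admissible and $\phi_a\leq0$ in $\Omega$. Then
\begin{equation}\label{eq-green}
G_a(x,y)<\frac1{4\pi|x-y|}\quad\text{for all }x\neq y\text{ in }\Omega.
\end{equation}
Consequently, every $u\in H^1_0(\Omega)\setminus\{0\}$ satisfies
\begin{equation}\label{eq-strict}
E_a[u]>S\|u\|_6^2\geq S_{HL}\|u\|_{HL}^2.
\end{equation}
\end{Thm}

Following \cite{HV,Gao}, call $a$ \emph{critical} if $S_{HL}(a)=S_{HL}$, while $S_{HL}(\tilde a)<S_{HL}$ for each bounded $\tilde a\leq a$ with $\tilde a\not\equiv a$. The description of critical functions in \cite[Theorem 1.3]{Gao} now holds for all $\alpha\in(0,3)$.

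\begin{Cor}\label{cor-critical}
An admissible $a$ is critical if and only if $\max_\Omega\phi_a=0$.
\end{Cor}

\begin{Rem}
\begin{enumerate}
\item In \cite{Gao}, the implication $(3)\Rightarrow(2)$ uses the second variation, Brouwer's theorem and the reversed HLS inequality, and this is where $\alpha$ must be small. The implication $(2)\Rightarrow(1)$ then uses a bubble decomposition, the nondegeneracy of the bubbles, a coercivity estimate for the linearized operator, the exclusion of boundary concentration and an energy expansion. Theorem \ref{thm-green} replaces all of these steps. We do not treat the separate results of \cite{Gao} on the asymptotics of $S_{HL}(a+\varepsilon V)$ and its minimizers.

\item The first inequality in \eqref{eq-strict} amounts to the two conjectures of Brezis. It could be quoted from \cite{Druet}, but that would only move the blow-up analysis into a citation. Here it is proved directly.

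\item We have not found the bound \eqref{eq-green} in the literature. The identity behind it adapts the energy comparison used for Rayleigh's monotonicity law in electrical networks \cite{DS}. The remaining ideas are known. Deducing a sharp Sobolev inequality from a pointwise kernel bound and the HLS inequality is the method of Benguria, Frank and Loss \cite{BFL}, who treat an explicit operator on a half-space. Shifting $a$ by a constant until a threshold is reached is a device of \cite{Druet,Gao}. Our test function is, up to a truncation, that of \cite{Brezis,Gao}, and the proof of $(2)\Rightarrow(3)$ is the argument of Brezis, Lieb and Nirenberg \cite{BL,BN}, as in \cite{GY,Gao}.
\end{enumerate}
\end{Rem}

Section \ref{sec-prelim} collects the classical inequalities and the linear theory that we need. Theorem \ref{thm-green} is proved in Section \ref{sec-green}, and Section \ref{sec-main} contains the proofs of Theorem \ref{thm-main} and Corollary \ref{cor-critical}.

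\medskip

\noindent\textbf{Notations.}
Functions on $\Omega$ are extended by zero, $\|\cdot\|_q$ is the norm of $L^q(\R^3)$, and $\langle f,g\rangle:=\int_{\R^3}fg\,dx$. A kernel and its integral operator are denoted by the same letter. We write $E_a[\cdot,\cdot]$ for the scalar product associated with $E_a$, and
\[
D_\beta(f,g):=\int_{\R^3}\int_{\R^3}\frac{f(x)g(y)}{|x-y|^\beta}dxdy.
\]

\section{Preliminaries}\label{sec-prelim}

For $\xi\in\R^3$ and $\lambda>0$, let
\[
U(x)=U_{\xi,\lambda}(x):=\frac{\lambda^{1/2}}{(1+\lambda^2|x-\xi|^2)^{1/2}},\qquad \kappa:=\int_{\R^3}U^6dx=\frac{\pi^2}4 .
\]
Since $-\Delta U=3U^5$, we have $\|\nabla U\|_2^2=3\kappa$ and $\Gamma U^5=U/3$. We use the sharp inequalities of Aubin, Talenti and Lieb in the following form; see \cite{Lieb} and \cite[Theorems 4.3 and 8.3]{LL}.

\begin{Thm}\label{thm-classical}
The quotient $\|\nabla u\|_2^2/\|u\|_6^2$ attains its minimum $S$ on $\dot H^1(\R^3)\setminus\{0\}$ at $u=U$. For $0<\beta<3$ and $q=\frac{6}{6-\beta}$, the quotient $D_\beta(f,f)/\|f\|_q^2$ attains its maximum on $L^q(\R^3)\setminus\{0\}$ at $f=U^{6-\beta}$.
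\end{Thm}

Thus $S=3\kappa^{2/3}$. As $\langle U^5,\Gamma U^5\rangle=\kappa/3$, the case $\beta=1$ reads
\begin{equation}\label{eq-dual}
\langle f,\Gamma f\rangle\leq S^{-1}\|f\|_{6/5}^2 .
\end{equation}
The case $\beta=\alpha$ says that $U$ maximizes $\|u\|_{HL}/\|u\|_6$. Hence $U$ also minimizes $\|\nabla u\|_2/\|u\|_{HL}$, and
\begin{equation}\label{eq-SHL}
S_{HL}\|U\|_{HL}^2=3\kappa,\qquad S_{HL}\|u\|_{HL}^2\leq S\|u\|_6^2\quad\text{for all }u\in L^6(\R^3).
\end{equation}
The form $D_\alpha$ is positive definite, because $|x|^{-\alpha}$ has a positive Fourier transform \cite[Theorem 5.9]{LL}. It therefore obeys the Cauchy--Schwarz inequality, and $D_\alpha(f,f)^{1/2}$ is a norm. This gives a lower bound for $\|\cdot\|_{HL}$ which will spare us any expansion of the double integral.

\begin{Lem}\label{lem-lower}
Every nonnegative $w\in L^6(\R^3)$ satisfies $3\langle U^5,w\rangle^2\leq\kappa S_{HL}\|w\|_{HL}^2$.
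\end{Lem}

\begin{proof}
The Euler--Lagrange equation of the maximizer $U^p$ in Theorem \ref{thm-classical} states that $|x|^{-\alpha}*U^p$ is a constant multiple of $U^{6-p}$. Jensen's inequality for the probability measure $\kappa^{-1}U^6dx$, followed by the Cauchy--Schwarz inequality, gives
\[
\left(\frac{\langle U^5,w\rangle}{\kappa}\right)^p\leq\frac{\langle U^{6-p},w^p\rangle}{\kappa}
=\frac{D_\alpha(U^p,w^p)}{D_\alpha(U^p,U^p)}\leq\frac{\|w\|_{HL}^p}{\|U\|_{HL}^p}.
\]
Now use the equality in \eqref{eq-SHL}.
\end{proof}

We turn to the Green's function. For admissible $b$ and $c$, we use three standard facts.
\begin{enumerate}[label=\upshape(G\arabic*)]
\item $G_b$ is symmetric and $0<G_b\leq C\Gamma$, with $C$ depending on $b$ and $\Omega$. For $f\in L^{6/5}(\Omega)$, the function $G_bf$ is the solution in $H^1_0(\Omega)$ of $(-\Delta+b)w=f$.
\item Away from $y$ and up to $\partial\Omega$, the function $G_b(\cdot,y)$ is of class $W^{2,q}$ for all $q<\infty$, hence $C^1$. Near $\partial\Omega$ it lies between two positive multiples of $\dist(\cdot,\partial\Omega)$.
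\item $G_b(x,y)-G_c(x,y)=\int_\Omega(c-b)(z)G_b(x,z)G_c(y,z)\,dz$.
\end{enumerate}
The last one is the resolvent identity. The first two follow from the maximum principle, the $W^{2,q}$ estimates and Hopf's lemma \cite[Chapters 3, 8 and 9]{GT}. For the upper bound in (G1), note that $k=G_b(\cdot,y)-G_0(\cdot,y)$ solves $(-\Delta+b)k=-bG_0(\cdot,y)$, so that it is bounded in $H^2(\Omega)\subset L^\infty(\Omega)$ uniformly in $y$.

\begin{Lem}\label{lem-H}
Let $b$ be admissible and $M_b:=\sup_{x\in\Omega}\|G_b(x,\cdot)\|_2^2$.
\begin{enumerate}[label=\upshape(\roman*)]
\item $H_b$ is continuous and bounded above on $\Omega\times\Omega$, and $\limsup H_b(x,y)<0$ as $(x,y)\to\partial(\Omega\times\Omega)$. Moreover, $\sup H_0<0$.
\item If $c\geq b$ is bounded and $c\not\equiv b$, then $M_c\leq M_b<\infty$ and
\[
0<H_b-H_c\leq M_b\|c-b\|_\infty\quad\text{on }\Omega\times\Omega.
\]
\end{enumerate}
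\end{Lem}

\begin{proof}
The function $H_0(\cdot,y)$ is harmonic with boundary values $-\Gamma(\cdot,y)$. By the maximum principle, $H_0$ is continuous on $\Omega\times\Omega$ and $H_0\leq-(4\pi\diam\Omega)^{-1}$.

The map $x\mapsto G_b(x,\cdot)$ vanishes on $\partial\Omega$ and is continuous from $\overline\Omega$ to $L^2(\Omega)$. Indeed, if $x_n\to x$, then $G_b(x_n,\cdot)\to G_b(x,\cdot)$ a.e.\ by (G2), and the sequence is bounded in $L^{5/2}(\Omega)$ by (G1). The same applies to $G_0$. By (G3), $H_b-H_0$ therefore extends continuously to $\overline\Omega\times\overline\Omega$ and vanishes on $\partial(\Omega\times\Omega)$. This proves (i).

In (ii), the integral in (G3) equals $H_b-H_c$, on the diagonal as well by continuity, and it is positive. Hence $G_c\leq G_b$, and the upper bound follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{thm-green}}\label{sec-green}

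The key point is that a Green's function cannot touch $\Gamma$ from below off the diagonal.

\begin{Prop}\label{prop-touch}
Let $b$ be admissible and $H_b\leq0$ on $\Omega\times\Omega$. Then $H_b(\xi,\eta)<0$ whenever $\xi\neq\eta$.
\end{Prop}

\begin{proof}
Suppose that $H_b(\xi,\eta)=0$ with $\xi\neq\eta$. Set
\[
u=G_b(\cdot,\xi),\qquad v=G_b(\cdot,\eta),\qquad u_0=\Gamma(\cdot,\xi),\qquad v_0=\Gamma(\cdot,\eta).
\]
Then $0<u\leq u_0$ and $0<v\leq v_0$ in $\Omega$. Also $v(\xi)=v_0(\xi)$ and, by symmetry, $u(\eta)=u_0(\eta)$. Define
\[
s=\log\frac uv,\qquad t=\log\frac{u_0}{v_0},\qquad J=uv\nabla s=v\nabla u-u\nabla v,\qquad J_0=u_0v_0\nabla t .
\]
Away from the poles, $\dv J=v\Delta u-u\Delta v=0$ in $\Omega$, since the potential cancels, and likewise $\dv J_0=0$ in $\R^3$. Hence the vector field
\[
X:=(s-t)J-t\,(J-J_0)
\]
satisfies, a.e.\ in $\Omega\setminus\{\xi,\eta\}$,
\begin{equation}\label{eq-div}
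\dv X=J\cdot\nabla s-2J\cdot\nabla t+J_0\cdot\nabla t=uv\,|\nabla s-\nabla t|^2+(u_0v_0-uv)|\nabla t|^2\geq0 .
\end{equation}
We show that the total flux of $X$ is nevertheless negative.

\textbf{Step 1.} \emph{The poles contribute no flux.} Let $r=|x-\xi|\to0$. The function $h=u-u_0=H_b(\cdot,\xi)$ is bounded near $\xi$, and $\Delta h=bu=O(r^{-1})$. The interior gradient estimate on $B_{r/2}(x)$ thus gives $\nabla h=O(r^{-1})$. The function $v-v_0$ is $C^1$ near $\xi$ and vanishes at $\xi$, so it is $O(r)$. It follows that
\begin{align*}
s-t&=\log(u/u_0)-\log(v/v_0)=O(r),\\
J-J_0&=(v-v_0)\nabla u_0+v\nabla h-u\nabla v+u_0\nabla v_0=O(r^{-1}).
\end{align*}
Since $J=O(r^{-2})$ and $t=O(|\log r|)$, we get $X=O(r^{-1}|\log r|)$. So the flux of $X$ through $\partial B_r(\xi)$ tends to $0$. Exchanging $\xi$ and $\eta$ changes the signs of $s,t,J,J_0$ and leaves $X$ unchanged, so the same holds at $\eta$.

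\textbf{Step 2.} \emph{The flux through $\partial\Omega$ is negative.} By (G2), $s$ is bounded near $\partial\Omega$ and $J$ tends to $0$ there. Thus $X$ extends continuously to $\partial\Omega$, where it equals $tJ_0$. Outside $\Omega$, the field $tJ_0$ is smooth, is $O(|x|^{-3})$ at infinity, and has divergence $u_0v_0|\nabla t|^2$. With $\nu$ the outer normal of $\Omega$, we obtain
\begin{equation}\label{eq-flux}
\int_{\partial\Omega}X\cdot\nu\,d\sigma=-\int_{\R^3\setminus\Omega}u_0v_0|\nabla t|^2dx<0 .
\end{equation}

Now apply the divergence theorem on $\{x\in\Omega:\dist(x,\partial\Omega\cup\{\xi,\eta\})>r\}$, where $X$ is continuous and of class $W^{1,q}$, and let $r\to0$. By \eqref{eq-div} and Step 1, $\int_{\partial\Omega}X\cdot\nu\,d\sigma\geq0$. This contradicts \eqref{eq-flux}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-green}]
For $\tau\geq0$, let $m(\tau):=\sup_{\Omega\times\Omega}H_{a+\tau}$. By Lemma \ref{lem-H}, $m$ is finite and Lipschitz, and $m(\tau)\leq\sup H_0<0$ for $\tau>\|a\|_\infty$. Suppose that $m(0)>0$. Then $m(\tau)=0$ for some $\tau>0$. By Lemma \ref{lem-H}(i), this supremum is attained at some $(\xi,\eta)\in\Omega\times\Omega$, and Proposition \ref{prop-touch} forces $\xi=\eta$. Lemma \ref{lem-H}(ii) now gives $\phi_a(\xi)>\phi_{a+\tau}(\xi)=0$, against the hypothesis. Hence $H_a\leq0$, and Proposition \ref{prop-touch} with $b=a$ yields \eqref{eq-green}.

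To prove \eqref{eq-strict}, we may replace $u$ by $|u|$. Let $f=u^5$ and $w=G_af$, so that $E_a[u,w]=\|u\|_6^6$ and $E_a[w]=\langle f,G_af\rangle$. The Cauchy--Schwarz inequality, \eqref{eq-green} and \eqref{eq-dual} give
\[
\|u\|_6^{12}\leq E_a[u]\,\langle f,G_af\rangle<E_a[u]\,\langle f,\Gamma f\rangle\leq S^{-1}E_a[u]\,\|u\|_6^{10}.
\]
This is the first inequality in \eqref{eq-strict}. The second is contained in \eqref{eq-SHL}.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

\begin{Prop}\label{prop-upper}
We always have $S_{HL}(a)\leq S_{HL}$. The inequality is strict if $\phi_a(\xi)>0$ for some $\xi\in\Omega$.
\end{Prop}

\begin{proof}
Take $\xi\in\Omega$ and a closed ball $B\subset\Omega$ centred at $\xi$, and let $\mu:=\min_{B\times B}H_a$. If $\phi_a(\xi)>0$, choose $B$ so small that $\mu>0$. With $U=U_{\xi,\lambda}$, put
\[
f=U^5\mathbf 1_B,\qquad w=G_af\geq0,\qquad A:=E_a[w]=\langle f,G_af\rangle>0 .
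\]
Since $A\leq\langle U^5,w\rangle$, Lemma \ref{lem-lower} gives
\begin{equation}\label{eq-upper}
S_{HL}(a)\leq\frac{A}{\|w\|_{HL}^2}\leq\frac{\kappa}{3A}\,S_{HL}.
\end{equation}
Let $g=U^5-f\geq0$ and $\lambda\to\infty$. From $\Gamma U^5=U/3$ we find
\[
\langle f,\Gamma f\rangle\geq\langle U^5,\Gamma U^5\rangle-2\langle g,\Gamma U^5\rangle=\frac\kappa3-\frac23\int_{\R^3\setminus B}U^6dx=\frac\kappa3-O(\lambda^{-3}).
\]
Moreover, $\lambda^{1/2}\|f\|_1\to\int_{\R^3}U_{0,1}^5dx=4\pi/3$. Therefore
\[
A\geq\langle f,\Gamma f\rangle+\mu\|f\|_1^2\geq\frac\kappa3+\left(\frac{16\pi^2}9\mu+o(1)\right)\lambda^{-1}.
\]
So $\liminf_{\lambda\to\infty}A\geq\kappa/3$, and if $\mu>0$, then $A>\kappa/3$ for large $\lambda$. Both claims follow from \eqref{eq-upper}.
\end{proof}

\begin{Prop}\label{prop-attained}
If $S_{HL}(a)<S_{HL}$, then $S_{HL}(a)$ is attained.
\end{Prop}

\begin{proof}
Write $\sigma=S_{HL}(a)\geq0$, and take $u_n\in H^1_0(\Omega)$ with $\|u_n\|_{HL}=1$ and $E_a[u_n]\to\sigma$. By coercivity, along a subsequence $u_n=u+v_n$, where $v_n\to0$ weakly in $H^1_0(\Omega)$, strongly in $L^2(\Omega)$ and a.e., and $\|v_n\|_{HL}$ has a limit $\ell$. Pointwise,
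\[
|u_n|^p\leq|u|^p+|v_n|^p+C\rho_n,\qquad\rho_n:=|u|^{p-1}|v_n|+|u||v_n|^{p-1}.
\]
For $0<\theta<1$, the functions $|v_n|^{6\theta}$ are bounded in $L^{1/\theta}$ and tend to $0$ a.e., hence weakly. Thus $\int|u|^{6(1-\theta)}|v_n|^{6\theta}dx\to0$, and the choices $\theta=1/p$ and $\theta=1-1/p$ show that $\rho_n\to0$ in $L^{6/p}$. By the HLS inequality, $D_\alpha(\rho_n,\rho_n)\to0$. The triangle inequality for the norm $D_\alpha(f,f)^{1/2}$ then gives $1\leq\|u\|_{HL}^p+\ell^p$. Since $p\geq2$, this implies $1\leq\|u\|_{HL}^2+\ell^2$.

On the other hand, $E_a[u_n]=E_a[u]+\|\nabla v_n\|_2^2+o(1)$, and so
\[
\sigma\geq E_a[u]+S_{HL}\ell^2\geq\sigma\|u\|_{HL}^2+S_{HL}\ell^2\geq\sigma+(S_{HL}-\sigma)\ell^2 .
\]
It follows that $\ell=0$. Hence $\|u\|_{HL}\geq1$ and $E_a[u]\leq\sigma$, so $u/\|u\|_{HL}$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Propositions \ref{prop-upper} and \ref{prop-attained} give $(1)\Rightarrow(2)\Rightarrow(3)$. If (1) fails, then \eqref{eq-strict} and Proposition \ref{prop-upper} show that $E_a[u]>S_{HL}\geq S_{HL}(a)$ for every $u\in H^1_0(\Omega)$ with $\|u\|_{HL}=1$. So (3) fails as well.
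\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-critical}]
By Theorem \ref{thm-main} and Proposition \ref{prop-upper}, $S_{HL}(a)=S_{HL}$ holds exactly when $\phi_a\leq0$. We may therefore assume that $\phi_a\leq0$.

Suppose that $\phi_a(\xi)=0$ for some $\xi$, and let $\tilde a\leq a$ be bounded with $\tilde a\not\equiv a$. If $\tilde a$ is admissible, then $\phi_{\tilde a}(\xi)>0$ by Lemma \ref{lem-H}(ii), and so $S_{HL}(\tilde a)<S_{HL}$. Otherwise the first Dirichlet eigenvalue of $-\Delta+\tilde a$ is nonpositive, and $S_{HL}(\tilde a)\leq0<S_{HL}$. Thus $a$ is critical.

If $\phi_a$ has no zero, then $\sup_\Omega\phi_a<0$ by Lemma \ref{lem-H}(i). For small $\varepsilon>0$, the function $a-\varepsilon$ is admissible, and $\phi_{a-\varepsilon}<0$ by Lemma \ref{lem-H}(ii). Then $S_{HL}(a-\varepsilon)=S_{HL}$, so $a$ is not critical.
\end{proof}

\end{document}
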